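\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\Gm{{\mathbb G}_m}
\def\sO{\mathcal{O}}
\def\NE{\overline{NE}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}

\title[MMP for families of surfaces over normal bases]{Minimal model program for families of surfaces over normal bases in arbitrary characteristic}
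\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takamatsu and Yoshikawa established the minimal model program for strictly semi-stable families of surfaces over an excellent Dedekind scheme. We extend it to normal Noetherian bases of any dimension and any residue characteristics, and to all locally stable families of surface pairs with geometrically normal generic fiber. Every such program terminates with a good minimal model or a Mori fiber space, and every step is again flat with semi-log canonical fibers. We also show that the relative dimension cannot be raised: for each prime $p$, there is a strictly semi-stable scheme of relative dimension $p+1$ over $\Z_p[\zeta_p]$ whose relative minimal model is not Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program (MMP) for a one-parameter degeneration of surfaces is a problem about threefolds. Kawamata solved it for strictly semi-stable schemes over a Dedekind scheme with residue characteristics different from $2$ and $3$ (\cite{Kaw94}, \cite{Kaw99}). Takamatsu and Yoshikawa removed this restriction \cite[Theorem 1.1]{TY}. They also showed that the outputs are Cohen--Macaulay and that the components of their fibers are geometrically normal. Related results include the MMP for dlt degenerations in positive characteristic \cite{HW22}, the MMP for arithmetic threefolds with residue characteristics at least five (\cite{BMP}, \cite{XX}), and a semi-stable MMP for fourfolds which assumes resolution of singularities \cite{HW23}.

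The families that occur in moduli theory have singular bases of large dimension. In characteristic zero, Meng and Zhuang ran the MMP with scaling for locally stable families over a normal variety \cite{MZ}. They make the total space log canonical by a base change, apply the higher-dimensional MMP to it, and descend the result. This method depends on resolution of singularities and on vanishing theorems.

Our first main result treats families of surfaces over a normal base of any dimension, in all characteristics.

\begin{thm}\label{thm:main}
Let $V$ be a normal integral Noetherian scheme. Let $(X,\Delta)\to V$ be a locally stable family of surfaces with geometrically normal generic fiber \textup{(Definition \ref{defn:ls})}, where $X$ is integral. Let $X\to U$ be a projective morphism to a $V$-scheme of finite type. Then we can run a $(K_{X/V}+\Delta)$-MMP over $U$, and every such MMP
\[
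(X,\Delta)=(X_1,\Delta_1)\dashrightarrow (X_2,\Delta_2)\dashrightarrow\cdots
\]
has the following properties.
\begin{enumerate}
\item It terminates, either with a Mori fiber space or with a model on which $K_{X_n/V}+\Delta_n$ is semiample over $U$.
\item Every $(X_i,\Delta_i)\to V$ is locally stable. In particular, it is flat with Cohen--Macaulay fibers.
\item Every irreducible component of a fiber of $X_i\to V$ is the birational transform of a component of the corresponding fiber of $X\to V$. It is geometrically normal if that component is.
\end{enumerate}
\end{thm}

The theorem applies with $\Delta=0$ when $X$ is semi-stable over $V$, in the sense that it is locally \'etale over
\[
\{x_0\cdots x_m=a\}\subset\A^3_V\quad(m\le 2)\qquad\text{or}\qquad\{xy=a,\ zw=b\}\subset\A^4_V
\]
for non-zero local sections $a,b$ of $\sO_V$. The setting of \cite[Theorem 1.1]{TY} is the first case with $V$ Dedekind and $a$ a uniformizer. In our setting $X$ has arbitrary dimension and need not be $\Q$-Gorenstein, and no resolution of $V$ or $X$ is assumed.

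The normality of $V$ cannot be dropped from Theorem \ref{thm:main} (Remark \ref{rmk:nonnormal}). Our second main result shows that the relative dimension cannot be raised to three, even for strictly semi-stable schemes over $\Z_2$.

\begin{thm}\label{thm:example}
Let $p$ be a prime. There are a strictly semi-stable scheme $X$ of relative dimension $p+1$ over $\Z_p[\zeta_p]$ and a projective birational morphism $X\to W$ to a normal quasi-projective $\Z_p[\zeta_p]$-scheme with the following properties. The scheme $W$ is the only minimal model of $X$ over $W$, it is not Cohen--Macaulay, and its closed fiber is integral but not normal.
\end{thm}

The main ingredient of Theorem \ref{thm:main} is the existence of flips.

\begin{thm}[Theorem \ref{thm:flip}]
Let $(X,\Delta)\to V$ be as in Theorem \ref{thm:main}, and let $f\colon X\to Z$ be a birational contraction over $V$ such that $-(K_{X/V}+\Delta)$ is $f$-ample. Then the flip of $f$ exists and is locally stable over $V$.
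\end{thm}

We first construct the flip after base change to a discrete valuation ring, using \cite[Theorem 6.2]{TY}. The new curves in its closed fiber have negative discrepancy over the original closed fiber, and such divisors have no continuous moduli. We use this rigidity to show that the flipped fiber does not depend on the valuation ring. The flip then descends to $V$ by the theorem on formal functions. No uniform bound on Cartier indices is needed in advance.

\begin{rmk}
The plan of constructing flips after a base change and descending them to a normal base is that of \cite{MZ}. The rigidity argument is modeled on the use of P-resolutions in \cite{KSB}. The first half of the termination proof is Shokurov's special termination (see \cite{Fuj07}). Theorem \ref{thm:example} uses Totaro's idea of turning a wild $\Z/p$-quotient into a $\mu_p$-quotient by blowing up \cite{Tot}. Non-$S_2$ fibers were found earlier for log canonical models of families of threefold pairs by Koll\'ar \cite{Kol23}.
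\end{rmk}

\section{Preliminaries}

\subsection{Notations}
\begin{itemize}
\item Schemes are Noetherian and separated. Our terminology for pairs is that of \cite{KM} and \cite{Kol13}. Unless otherwise stated, $V$ is a normal integral scheme with generic point $\eta$.
\item A \emph{contraction} is a projective morphism $f\colon X\to Z$ with $f_*\sO_X=\sO_Z$. We write $\Sigma(f)\subset Z$ for the closed set over which the fibers have positive dimension. Outside $\Sigma(f)$, the morphism $f$ is an isomorphism.
\item An \emph{slc surface} $(F,\Delta)$ is a semi-log canonical pair of pure dimension two and of finite type over a field. Thus $F$ is $S_2$ and nodal in codimension one; inseparable nodes are allowed. If $\nu\colon\bar F\to F$ is the normalization, we write $K_{\bar F}+B=\nu^*(K_F+\Delta)$. The connected components $(S,B)$ of this lc pair are the \emph{normalized components}.
\item The reduced boundary of a two-dimensional excellent lc pair is regular or nodal, and no other boundary component passes through a node \cite[Theorem 2.31]{Kol13}. A node is an lc center, and the different has coefficient one on its branches.
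\end{itemize}

\begin{defn}\label{defn:ls}
A \emph{family of surfaces} is a flat morphism $X\to V$ of finite type whose geometric fibers are reduced, Cohen--Macaulay and of pure dimension two, and whose geometric generic fiber is normal. Then $X$ is normal by Serre's criterion, and $\omega_{X/V}$ defines a divisor class $K_{X/V}$.

Let $\Delta$ be an effective $\Q$-divisor on $X$. We call $(X,\Delta)\to V$ \emph{locally stable} if
\begin{enumerate}
\item $\Supp\Delta$ contains no component of a fiber and no curve along which a fiber is not smooth,
\item $K_{X/V}+\Delta$ is $\Q$-Cartier, and
\item every geometric fiber $(X_{\bar v},\Delta_{\bar v})$ is an slc surface.
\end{enumerate}
\end{defn}

By the Ramanujam--Samuel theorem \cite[21.14.3]{EGA}, each component of $\Delta$ is a relative Cartier divisor on the smooth locus of $X\to V$. This defines the pullback of $\Delta$ under any base change, and shows that the coefficients of $\Delta_{\bar v}$ are sums of coefficients of $\Delta$. Local stability is preserved by dominant base change to a normal integral scheme. If such a base change disconnects $X$, we treat its components separately.

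\subsection{Results on surfaces and threefolds}

\begin{thm}[{\cite[Theorem 6.2]{TY}}]\label{thm:TY}
Let $T$ be the spectrum of an excellent discrete valuation ring. Let $(Y,\Delta_Y)$ be a $\Q$-factorial dlt pair, flat of relative dimension two over $T$ and projective over a quasi-projective $T$-variety $Z$. If $\lfloor\Delta_Y\rfloor$ contains the support of the closed fiber, then we can run a $(K_{Y/T}+\Delta_Y)$-MMP over $Z$ ending with a minimal model or a Mori fiber space.
\end{thm}

\begin{thm}[\cite{Tan16}, \cite{Tan20}, \cite{Pos}; \cite{HX16} in characteristic zero]\label{thm:slc}
Let $(F,\Delta)$ be an slc surface over a field, projective over a scheme $G$ of finite type over that field. If $K_F+\Delta$ is nef over $G$, then it is semiample over $G$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Wit}}]\label{thm:Wit}
Let $X\to U$ be a proper morphism to an excellent scheme. A line bundle on $X$ is semiample over $U$ if it is relatively semiample on $X_\Q$ and semiample on the fiber over every point of $U$ of positive residue characteristic.
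\end{thm}

\begin{lem}\label{lem:rays}
Let $S$ be a smooth surface over an algebraically closed field, projective over an affine scheme $G$ of finite type. Let $B$ be a $\Q$-divisor with coefficients in $[0,1]$. Then $\NE(S/G)$ is generated by its $(K_S+B)$-nonnegative part and by curves $C$ with $-3\le (K_S+B)\cdot C<0$, each of which is a component of $B$ or a smooth rational curve with $C^2\ge-1$.
\end{lem}

\begin{proof}
By the cone theorem \cite[Theorem 2.14]{Tan18}, it suffices to consider a negative extremal ray spanned by a curve $C$. If $B\cdot C<0$, then $C$ is a component of $B$ with $C^2<0$, and $(K_S+B)\cdot C\ge (K_S+C)\cdot C\ge-2$. Otherwise the ray is $K_S$-negative, so it is spanned by a $(-1)$-curve, a fiber of a $\P^1$-bundle, or a line in $\P^2$.
\end{proof}

\subsection{Base change}

\begin{lem}\label{lem:cbc}
Let $\pi\colon X\to U$ be a proper morphism of $V$-schemes of finite type, and let $\mathcal F$ be a coherent sheaf on $X$, flat over $V$.
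\begin{enumerate}
\item If $R^j\pi_*\mathcal F$ is flat over $V$ for all $j>i$, then $R^i\pi_*\mathcal F$ commutes with every base change on $V$.
\item Let $v\in V$. If $R^j\pi_{v*}\mathcal F_v=0$ for all $j>0$, then near $U_v$ we have $R^j\pi_*\mathcal F=0$ for $j>0$, and $\pi_*\mathcal F$ is flat over $V$ and commutes with base change.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $U$ and $V$ are affine. A \v Cech complex of $\mathcal F$ is a bounded complex of flat $\sO_V$-modules which computes the cohomology after any base change. This gives (1). The vanishing in (2) follows from (1) and Nakayama's lemma by descending induction on $j$. The complex is then a finite flat right resolution of $\pi_*\mathcal F$.
\end{proof}

\begin{lem}\label{lem:spread}
Let $(X,\Delta)\to V$ be locally stable and let $X\to U$ be projective, where $V$ and $U$ are affine and $U$ is of finite type over $V$. Then these data are obtained by a dominant base change from data of the same kind over a normal integral scheme of finite type over $\Z$.
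\end{lem}

\begin{proof}
Write $V=\varprojlim V_\lambda$, where the $V_\lambda$ are the spectra of the normal finitely generated subrings of $H^0(\sO_V)$. Let $X^\circ$ be the open set where $X\to V$ is smooth, or is Gorenstein and disjoint from $\Delta$. Its complement is quasi-finite over $V$. Take a sufficiently divisible $m$. By \cite[\S\S8, 11]{EGA}, we can descend to some $V_\lambda$ the flat scheme $X$, the morphism to $U$, the open set $X^\circ$, the components of $\Delta|_{X^\circ}$, the line bundle $\sO_X(m(K_{X/V}+\Delta))$, and its identification with $\omega_{X/V}^{\otimes m}(m\Delta)$ on $X^\circ$.

Let $E\subset V_\lambda$ be the set of points over which the fiberwise conditions hold. If $x\in E$, then $E$ contains a dense open subset of $\overline{\{x\}}$. Indeed, the Cohen--Macaulay and Gorenstein conditions are constructible, and the normalization, the reduced conductor and a log resolution of the geometric fiber over $x$ spread out. So $E$ is ind-constructible. It contains the image of $V$, hence $E=V_\lambda$ for large $\lambda$ by \cite[8.3.4]{EGA}.
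\end{proof}

\begin{defn}
In this paper, a \emph{trait} is the spectrum $T$ of an excellent discrete valuation ring with algebraically closed residue field $k_T$. If $k_T$ has characteristic zero, we require $T$ to be a localization of a smooth $k_T$-curve. Closed fibers over $T$ are denoted by the subscript $0$.

Let $V$ be any integral scheme of finite type over $\Z$. A \emph{test trait centered at $v\in V$} is a dominant morphism from a trait to $V$ which sends the closed point to $v$.
\end{defn}

Every point $v$ is the center of a test trait. For $v=\eta$, take a constant morphism. If $v\ne\eta$ has positive characteristic, take a discrete valuation ring of $k(\eta)$ dominating $\sO_{V,v}$, and extend it to a complete one with algebraically closed residue field. If $v\ne\eta$ has characteristic zero, take a large algebraically closed field $k$ and normalize an irreducible curve in $V_k$ through a $k$-point over $v$ and a $k$-point over $\eta$.

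\begin{lem}\label{lem:val}
Let $V$ be integral and of finite type over $\Z$, and let $\mathcal N$ be a coherent sheaf on a $V$-scheme $Z$ of finite type. If $\mathcal N_T$ is flat over $T$ for all test traits $T$ centered at $v$, then $\mathcal N$ is flat over $V$ along $Z_v$.
\end{lem}

\begin{proof}
By flattening \cite[5.2.2]{RG}, there is a projective birational morphism $V'\to V$ from an integral scheme such that the quotient of $\mathcal N_{V'}$ by its $\sO_{V'}$-torsion $\mathcal T$ is flat. Let $T\to V'$ be a test trait centered at a point $v'$ over $v$. Then $\mathcal T_T$ is a torsion submodule of $\mathcal N_T$, so it is zero. By Nakayama's lemma, $\mathcal T$ vanishes along $Z_{v'}$. Thus $\mathcal N_{V'}$ is flat at all points over $v$. Every morphism from the spectrum of a discrete valuation ring to $V$ lifts to $V'$ after an extension of that ring. We conclude by the valuative criterion of flatness \cite[11.8.1]{EGA}.
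\end{proof}

\section{Cone and contraction theorems}

In the next two statements, $(F,\Delta)$ is an slc surface over an algebraically closed field $k$, and $g\colon F\to G$ is a projective morphism to a $k$-scheme of finite type. In the proofs we may assume that $G$ is affine.

\begin{lem}\label{lem:bpf}
If $L$ is a $g$-nef line bundle and $L-(K_F+\Delta)$ is $g$-ample, then $L$ is $g$-semiample.
\end{lem}

\begin{proof}
Take $n\ge2$ such that $n(L-K_F-\Delta)$ is very ample, and let $H$ be a general hyperplane section. Away from the double curves, $\Delta+H$ has simple normal crossing support near $H$. The curve $H$ meets the double curves transversally at general points, so its pullback to $\bar F$ meets the conductor with local multiplicity at most two. Hence $(F,\Delta+\frac1nH)$ is slc, and Theorem \ref{thm:slc} applies.
\end{proof}

\begin{prop}\label{prop:van}
If $-(K_F+\Delta)$ is $g$-ample, then $R^ig_*\sO_F=0$ for $i>0$.
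\end{prop}

\begin{proof}
Let $\bar N\subset\bar F$ be the reduced non-klt locus of $(\bar F,B)$, with ideal $\mathcal J$, and put $N=\nu(\bar N)$. Since $\bar N$ contains the conductor, we have an exact sequence
\[
0\to\nu_*\mathcal J\to\sO_F\to\sO_N\to0.
\]

First we show that $H^i(S,\mathcal J)=0$ for $i>0$ on each normalized component $S$. Suppose that $\dim g(\nu(S))\ge1$. Take a log resolution $\mu\colon\tilde S\to S$ and write $K_{\tilde S}+\tilde B=\mu^*(K_S+B)$. Then $\mathcal J=\mu_*\sO(-\lfloor\tilde B\rfloor)$, and
\[
-\lfloor\tilde B\rfloor=K_{\tilde S}+\{\tilde B\}-\mu^*(K_S+B).
\]
Kawamata--Viehweg vanishing holds for projective morphisms from surfaces with positive-dimensional image \cite[Theorem 3.3]{Tan18}. Applying it over $S$ and over $G$ gives the claim.

Suppose now that $S$ is projective over $k$. Neither $K_S$ nor $K_S+\lfloor B\rfloor$ has a non-zero section, so $H^2(\sO_S)=H^2(\mathcal J)=0$ by duality. Hence $\Pic^0(S)$ is an abelian variety of dimension $h^1(\sO_S)$. By Lemma \ref{lem:bpf}, all its points over any algebraically closed extension of $k$ are torsion. Thus $H^1(\sO_S)=0$. As $\bar N\cap S$ is connected or empty \cite[Theorem 5.2]{Tan18}, we get $H^1(\mathcal J)=0$.

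It remains to prove that $H^1(\sO_N)=0$. For an irreducible curve $C\subset N$, let $\bar C$ be the union of the curves in $\bar F$ over it. Let $P_C\subset C^\nu$ be the reduced image of the points of $\bar C^\nu$ lying over nodes of $\lfloor B\rfloor$. A local section of $\sO_{C^\nu}(-P_C)$, pulled back to $\bar C^\nu$ and extended by zero, is a function on $\bar N$. Any lift of this function to $\bar F$ belongs to $\sO_F$ in codimension one, hence everywhere, because $F$ is $S_2$. We obtain an injection
\[
\bigoplus_C\sO_{C^\nu}(-P_C)\hookrightarrow\sO_N
\]
whose cokernel has finite support.

If $C$ is not proper over $k$, it is affine. If $C$ is proper, then by adjunction $K+\Diff$ has negative degree on each component of $\bar C^\nu$. Each component is therefore a $\P^1$ carrying at most one point of coefficient one, and $C^\nu\simeq\P^1$. If $\bar C$ is irreducible, this gives $\deg P_C\le1$. Otherwise $\bar C^\nu$ consists of two copies of $C^\nu$. They carry the same different, because the two residues of a local generator of $\sO_F(m(K_F+\Delta))$ agree up to sign. So again $\deg P_C\le 1$. In all cases $H^1(\sO_{C^\nu}(-P_C))=0$.
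\end{proof}

In the rest of this section, $(X,\Delta)\to V$ is locally stable and $\pi\colon X\to U$ is a projective morphism to a $V$-scheme of finite type.

\begin{prop}\label{prop:contr}
\textup{(1)} If $L$ is a $\pi$-nef line bundle and $L-(K_{X/V}+\Delta)$ is $\pi$-ample, then $L$ is $\pi$-semiample.

\textup{(2)} If $f\colon X\to Z$ is a contraction of $V$-schemes of finite type and $-(K_{X/V}+\Delta)$ is $f$-ample, then $Z$ is flat over $V$, and $f$ remains a contraction after any base change on $V$.
\end{prop}

\begin{proof}
Assertion (2) follows from Proposition \ref{prop:van} and Lemma \ref{lem:cbc}. For (1), fix $v\in V$. By Lemma \ref{lem:bpf}, $L$ defines a contraction $g\colon X_{\bar v}\to G$ over $U_{\bar v}$, and $-(K_{X_{\bar v}}+\Delta_{\bar v})$ is $g$-ample. By Proposition \ref{prop:van} and Serre vanishing on $G$, some power $L^m|_{X_v}$ is generated over $U_v$ and has no higher direct images. By Lemma \ref{lem:cbc}, $L^m$ is generated over a neighborhood of $U_v$. Finitely many such neighborhoods cover $U$.
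\end{proof}

The space $N_1(X/U)$ is finite-dimensional, Kleiman's criterion holds, and a curve in any geometric fiber of $\pi$ defines an integral class in $\NE(X/U)$; see \cite[\S\S2--3]{Klr}.

\begin{prop}\label{prop:cone}
For every $\pi$-ample $\Q$-divisor $H$, there are finitely many curves $C_j$ in geometric fibers of $\pi$ such that
\[
\NE(X/U)=\NE(X/U)_{K_{X/V}+\Delta+H\ge0}+\sum_j\R_{\ge0}[C_j].
\]
Every $(K_{X/V}+\Delta)$-negative extremal ray has a contraction onto a scheme projective over $U$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:rays}, over the affine open subsets of $U$, to the minimal resolutions of the normalized components of all geometric fibers of $X\to V$. The crepant boundaries on these resolutions have coefficients in $[0,1]$. We find that $\NE(X/U)$ is the closed cone generated by its $(K_{X/V}+\Delta)$-nonnegative part and by curves $C$ with $(K_{X/V}+\Delta)\cdot C\ge-3$. If such a curve is $(K_{X/V}+\Delta+H)$-negative, then $H\cdot C<3$. There are only finitely many integral classes in the cone with this property. This proves the formula.

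Consequently, a negative extremal ray is cut out by a nef line bundle $L$ with $L-(K_{X/V}+\Delta)$ ample over $U$, and Proposition \ref{prop:contr} gives its contraction.
\end{proof}

\section{Existence of flips}

Let $(X,\Delta)\to V$ be locally stable, and let $f\colon X\to Z$ be a birational contraction of $V$-schemes of finite type such that $-(K_{X/V}+\Delta)$ is $f$-ample. Put $\Delta_Z=f_*\Delta$ and $\Sigma=\Sigma(f)$.

The \emph{flip} of $f$ is a small projective birational morphism $f^+\colon X^+\to Z$ from a normal scheme such that $K_{X^+/V}+\Delta^+$ is $\Q$-Cartier and $f^+$-ample. Here $\Delta^+$ is the birational transform of $\Delta_Z$. The flip is unique, since it equals $\Proj\bigoplus_n\sO_Z(nm(K_{Z/V}+\Delta_Z))$ for divisible $m$. As usual without $\Q$-factoriality, a step of the MMP replaces $X$ by the flip of a birational extremal contraction. We allow $f$ to contract divisors and $f^+$ to be an isomorphism.

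\begin{thm}\label{thm:flip}
The flip of $f$ exists, and $(X^+,\Delta^+)\to V$ is locally stable. The fibers $F\to G\leftarrow F^+$ over any geometric point of $V$ have the following properties.
\begin{enumerate}
\item[(a)] Both morphisms are isomorphisms outside $\Sigma$, and no component of $F^+$ lies over $\Sigma$.
\item[(b)] Let $(S^+,B^+)$ be a normalized component of $F^+$, and let $(S,B)$ be the corresponding one of $F$. On a common resolution with morphisms $\alpha$ to $S$ and $\beta$ to $S^+$, the divisor
\[
\alpha^*(K_S+B)-\beta^*(K_{S^+}+B^+)
\]
is effective, and its support is the preimage of $\Sigma$. In particular, no lc center of $(S^+,B^+)$ lies over $\Sigma$.
\end{enumerate}
\end{thm}

\subsection{Flips over a trait}

In this subsection the base is a trait $T$, and $K_X$ stands for $K_{X/T}$. Projective log resolutions exist for the threefolds that we use, by \cite{CP} and \cite[Lemma 4.7]{TY}.

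\begin{lem}\label{lem:S2}
Let $Y$ be normal, and flat of finite type and relative dimension two over $T$. Then the $S_2$-ification of $(Y_0)_{\rm red}$ is a finite bijective morphism with trivial residue field extensions.
\end{lem}

\begin{proof}
It is an isomorphism outside finitely many closed points $y$, whose residue fields are algebraically closed. The ring $\widehat\sO_{Y,y}$ is a three-dimensional domain. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}, the punctured spectrum of $\widehat\sO_{Y_0,y}$ is connected. Hence only one point lies over $y$.
\end{proof}

\begin{lem}\label{lem:inv}
If $(X,\Delta)\to T$ is locally stable, then $(X,\Delta+X_0)$ is lc.
\end{lem}

\begin{proof}
The generic fiber is lc because the geometric generic fiber is. Indeed, extending the field and normalizing a birational model can only increase the positive coefficients of its crepant boundary. If $k_T$ has characteristic zero, the assertion is now inversion of adjunction \cite{Kwk}.

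Otherwise, assume that $X$ is affine. On a log resolution, take as boundary the birational transform of $\Delta+X_0$ plus the reduced exceptional divisor. Theorem \ref{thm:TY} gives a minimal model $h\colon (Y,\Delta_Y)\to X$. Write
\[
K_Y+\Delta_Y+E=h^*(K_X+\Delta+X_0).
\]
By the negativity lemma, $E$ is effective and its support is a union of fibers of $h$. It is vertical and is supported on $\lfloor\Delta_Y\rfloor$. If $E\ne0$, then it meets the birational transform $S_Y$ of some component of $X_0$ along a curve. Along that curve, $\Diff_{S_Y^\nu}(\Delta_Y-S_Y)+E|_{S_Y^\nu}$ has coefficient greater than one. This is impossible since the closed fiber is slc. So $E=0$.
\end{proof}

\begin{prop}\label{prop:trait}
Suppose that $V=T$. Then the flip of $f$ exists, and the following hold.
\begin{enumerate}
\item $Z_0$ is reduced and Cohen--Macaulay.
\item $f^+$ is an isomorphism outside finitely many closed points of $Z_0$, its fibers have dimension at most one, and $R^1f^+_*\sO_{X^+}=0$.
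\item $(X^+_0,\Delta^+_0)$ is an slc surface, and \textup{(a)} and \textup{(b)} hold for the closed fibers.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Z$ is affine. By the negativity lemma,
\[
H^0(X,m(K_X+\Delta))=H^0(Z,m(K_Z+\Delta_Z))
\]
for divisible $m$. So the flip exists if the ring formed by these spaces is finitely generated \cite[Lemma 6.2]{KM}. When $k_T$ has characteristic zero, this follows from Lemma \ref{lem:inv} and the existence of lc flips (\cite[Theorem 1.1]{Bir}, \cite[Theorem 1.6]{HX13}).

Assume that $k_T$ has positive characteristic. Start from a log resolution with the boundary used in Lemma \ref{lem:inv}, and let $(Y,\Delta_Y)$ be a minimal model over $Z$ given by Theorem \ref{thm:TY}. Since $(X,\Delta+X_0)$ is lc and $X_0\sim0$, it suffices to show that $M=K_Y+\Delta_Y$ is semiample over $Z$. On the generic fiber this is Theorem \ref{thm:slc}. The $S_2$-ification $D$ of $(Y_0)_{\rm red}\subset\lfloor\Delta_Y\rfloor$ is nodal in codimension one. By adjunction, $M|_D$ is the log canonical divisor of an slc surface, so it is semiample by Theorem \ref{thm:slc}. By Lemma \ref{lem:S2}, $D\to Y_0$ is a finite universal homeomorphism in positive characteristic. Hence $M|_{Y_0}$ is semiample \cite[Lemma 1.4]{Kee}, and so is $M$ by Theorem \ref{thm:Wit}.

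(1) By Proposition \ref{prop:contr}, $H^0(\sO_{Z_0})=H^0(\sO_{X_0})$. The scheme $X_0$ is seminormal, being $S_2$ and nodal in codimension one. Hence $Z_0$ is reduced and seminormal. By Lemma \ref{lem:S2} it equals its $S_2$-ification. In particular, $Z$ is Cohen--Macaulay.

(2) As $f^+$ is small, its exceptional locus is a union of curves lying over a finite set $P\subset Z_0$. Since $X^+$ is $S_2$, restriction gives an injection
\[
H^1(X^+,\sO)\hookrightarrow H^1(Z\setminus P,\sO)=H^2_P(\sO_Z)=0.
\]

(3) By (2) and Grothendieck duality, $Rf^+_*\omega^\bullet_{X^+}\simeq\omega^\bullet_Z$. Shift the dualizing complexes so that they start in degree zero. Since $X^+$ is normal of dimension at most three, the only other cohomology sheaf of $\omega^\bullet_{X^+}$ is $\mathcal H^1$, and it has finite support. We have an exact sequence
\[
0=\mathcal H^1(\omega_Z^\bullet)\to f^+_*\mathcal H^1\to R^2f^+_*\omega_{X^+}=0.
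\]
Thus $X^+$ is Cohen--Macaulay. Its closed fiber is generically reduced, hence reduced and $S_2$.

Let $\hat X$ be the normalized graph of $X\dashrightarrow X^+$. On $\hat X$, let $\Theta$ be the pullback of $K_X+\Delta$ minus the pullback of $K_{X^+}+\Delta^+$. It is supported over $\Sigma$, and $-\Theta$ is ample over $Z$. By the negativity lemma, $\Theta$ is effective and its support is the whole preimage of $\Sigma$. Therefore $(X^+,\Delta^++X_0^+)$ is lc. It follows that $X_0^+$ is nodal in codimension one, that $\Delta^+$ contains no double curve, and, by adjunction, that $(X_0^+,\Delta_0^+)$ is slc. Property (a) holds because $f^+$ is small and $\Sigma$ has codimension at least two. Property (b) follows by restricting $\Theta$ to the birational transform of $S$.
\end{proof}

\subsection{Rigidity and descent}

\begin{lem}\label{lem:rigid}
Let $k\subset k'$ be algebraically closed fields and let $(S,B)$ be an lc surface pair over $k$. Every divisor $E$ over $S_{k'}$ with discrepancy $a(E,S_{k'},B_{k'})<0$ is the base change of a divisor over $S$.
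\end{lem}

\begin{proof}
Take a log resolution defined over $k$, with its crepant boundary. A closed point lying on at most one boundary component is the center only of divisors with nonnegative discrepancy. So the center of $E$ is a boundary component or a point where two such components meet. In the second case, blow up this $k$-point and repeat. The process extracts $E$ after finitely many steps \cite[Lemma 2.45]{KM}.
\end{proof}

\begin{lem}\label{lem:descent}
Let $(A,\mathfrak m,k)$ be a Noetherian local ring, $V'$ a proper $A$-scheme, and $\Phi=(V'_k)_{\rm red}$. Let $Z=\Spec C$ be of finite type over $A$, and let $I'\subset\sO_{Z\times_AV'}$ be an ideal whose quotient is flat over $V'$. Assume that $I'|_{Z\times_A\Phi}=J\otimes_k\sO_\Phi$ for an ideal $J\subset C\otimes_Ak$. Then $I'$ is generated by its global sections along the closed fiber.
\end{lem}

\begin{proof}
Choose $c_\lambda\in C$ whose images form a $k$-basis of $(C\otimes k)/J$. Put $V'_n=V'\otimes A/\mathfrak m^n$. By flatness, we have exact sequences of quasi-coherent sheaves on $V'_n$
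\[
0\to I'/\mathfrak m^nI'\to C\otimes_A\sO_{V'_n}\to Q_n\to0
\]
with $Q_n$ flat. The $c_\lambda$ form a basis of $Q_n$ modulo the nilpotent ideal of $\Phi$, hence a basis of $Q_n$.

Let $h\in C$ lift an element $\bar h\in J$. In $Q_n$ there is a unique finite expression $h=\sum a_{\lambda,n}c_\lambda$ with $a_{\lambda,n}\in H^0(\sO_{V'_n})$, and these coefficients vanish on $\Phi$. The elements $h-\sum a_{\lambda,n}c_\lambda$ form a compatible system of global sections of the sheaves $I'/\mathfrak m^nI'$. By the theorem on formal functions for $Z\times_AV'\to Z$, the first of them lifts to a global section of $I'$. Its restriction over $\Phi$ is $\bar h\otimes1$. Such sections generate $I'$ along the closed fiber by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
The problem is local on $Z$, so let $V$ and $Z$ be affine. By Lemma \ref{lem:spread} and Proposition \ref{prop:contr}(2), the contraction $f$ is pulled back from a base of finite type over $\Z$. The flip constructed below is flat over the base, and is an isomorphism over the generic fiber and over the generic points of all fibers. It therefore remains the flip after a dominant normal base change. So we may assume that $V$ is of finite type over $\Z$.

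\smallskip
\emph{Step 1: Set-up.}
By Proposition \ref{prop:contr}, $f_T$ is a birational contraction for each test trait $T$. Let $(X_T)^+$ be its flip. By Propositions \ref{prop:contr} and \ref{prop:trait}, $Z\to V$ is a family of surfaces.

Let $Z^\circ$ be the open set where $Z\to V$ is smooth, or is Gorenstein and disjoint from $\Delta_Z$. The closed fibers of $Z_T$ and $(X_T)^+$ agree outside a finite subset of the former, and no double curve of the latter lies over $\Sigma$. So $f$ is an isomorphism over the generic point of each curve along which a fiber of $Z$ is not smooth. Hence $Z\setminus Z^\circ$ is finite in every fiber. Whenever $m\Delta_Z$ is integral, $m(K_{Z/V}+\Delta_Z)$ is Cartier on $Z^\circ$, and there it is compatible with base change to test traits.

Fix a closed point $z\in Z$. Its image $v\in V$ is a closed point with finite residue field; let $k$ be an algebraic closure of this field. Fix one test trait $T_1$ centered at $v$. Choose $m>0$ such that $m\Delta$ is integral and $m(K+\Delta^+)$ is Cartier and globally generated on $(X_{T_1})^+$. In particular, $m(K_{Z/V}+\Delta_Z)$ is Cartier on $Z_\eta$. As $Z$ is affine, there is an effective Weil divisor
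\[
\Gamma\sim-m(K_{Z/V}+\Delta_Z)
\]
containing no component of $Z_v$. After shrinking $Z$ around $z$, it contains no component of any fiber. Then $\Gamma|_{Z^\circ}$ is a relative Cartier divisor.

For an integral scheme $V'$ dominating $V$, let $\Gamma(V')\subset Z_{V'}$ be the schematic closure of the pullback of $\Gamma_\eta$ to the generic fiber. Let $I_{V'}$ be its ideal, and let $Y(V')=\Bl_{I_{V'}}Z_{V'}$. This blow-up is an isomorphism over $Z^\circ$ and over the generic fiber. If $\Gamma(V')$ is flat over $V'$, then it commutes with further dominant base change. If $Y(V')$ is flat as well, then so does $Y(V')$, because it is the closure of its generic fiber in $\P(I_{V'})$. Put $I=I_V$.

\smallskip
\emph{Step 2: Good traits.}
Call a test trait $T$ centered at $v$ \emph{good} if the fibers of $Y(T)\to Z_T$ have dimension at most one. The trait $T_1$ is good, since $(X_{T_1})^+$ maps onto $Y(T_1)$.

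Let $T$ be good. The normalization of $Y(T)$ is small over $Z_T$, and the pullback $M$ of $\sO(1)$ is an ample line bundle which represents $m(K+\Delta^+)$. So this normalization is $(X_T)^+$. Moreover, $M$ is a globally generated invertible ideal with $H^0(M)=I_T$.

By Proposition \ref{prop:trait}(2), $H^1$ vanishes for every globally generated coherent sheaf on $(X_T)^+$. If $\mathcal K$ is the kernel of a surjection $\sO^N\to M$, then $\mathcal K\otimes M$ is a quotient of $\bigwedge^2\sO^N$. Hence $H^1(\mathcal K\otimes M^n)=0$ for $n\ge1$, and we obtain
\begin{equation}\label{eq:powers}
H^0(M^n)=I_T^n\qquad(n\ge0).
\end{equation}
So $I_T^n$ is the divisorial ideal of a horizontal divisor, and $\sO_{Z_T}/I_T^n$ is flat over $T$.

Fix any $k(v)$-embedding $k\subset k_T$. \emph{We claim that the ideal $I_T\otimes k_T$ of the closed fiber of $\Gamma(T)$ is defined over $k$.}

Let $F^+$ be the closed fiber of $(X_T)^+$. Since $H^1(M)=0$, this ideal is $H^0(F^+,M)$. By (b), $F^+$ is smooth at the generic point of each curve $E$ contracted in $Z_{k_T}$. As $F^+$ is $S_2$, there are integers $n_E$ such that $H^0(F^+,M)$ consists of the functions $h$ on $Z_{k_T}$ satisfying
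\[
h\in\sO(-\Gamma)\text{ on }Z^\circ_{k_T},\qquad \ord_E(h)\ge n_E\text{ for all such }E.
\]
Let $(S^+,B^+)$ be the normalized component containing $E$. The corresponding component $(S,B)$ of $X_{k_T}$ is defined over $k$, and (b) gives
\[
a(E,S,B)<a(E,S^+,B^+)\le0.
\]
By Lemma \ref{lem:rigid}, $E$ is defined over $k$. So each of the above conditions defines an ideal extended from $Z_k$, and the claim follows.

\smallskip
\emph{Step 3: All test traits centered at $v$ are good.}
Flattening twice \cite[5.2.2]{RG}, we find a projective birational morphism $V'\to V$ such that $\Gamma'=\Gamma(V')$ and $Y'=Y(V')$ are flat over $V'$. Since $V$ is normal, $\Phi=(V'\times_V\Spec k)_{\rm red}$ is connected.

Call $y\in\Phi$ good if the fibers of $Y'_y\to Z_y$ have dimension at most one. This is an open condition, since only the finitely many points of $Z_k\setminus Z_k^\circ$ matter. Every test trait centered at $v$ lifts to $V'$, and it is good if and only if the corresponding points of $\Phi$ are good. In particular, $\Phi$ has a good point.

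Let $\Psi$ be an irreducible component of $\Phi$ containing a good point. Its generic point $y$ is good. Apply Step 2 to a test trait of $V'$ centered at the image of $y$. We find a closed subscheme $\Gamma_*\subset Z_k$, with ideal $J$, such that $\Gamma'_y=\Gamma_*\otimes_kk(y)$. By flatness,
\[
\Gamma'_\Psi=\Gamma_*\times_k\Psi .
\]
Thus $Y'_\Psi$ is a closed subscheme of $\P(J)\times_k\Psi$. Let $Y_*$ be the closure of $Z_k^\circ$ in $\P(J)$. The fibers of $Y_*\to Z_k$ have dimension at most one. The fiber $Y'_y$ has pure dimension two by flatness, and $y$ is good, so $Y'_y$ is supported on $Y_*\otimes k(y)$. By flatness again, $Y'_\Psi$ is supported on $Y_*\times\Psi$. Hence every point of $\Psi$ is good.

By connectedness, all points of $\Phi$ are good, and $\Gamma_*$ is the same for all components. Since $\Phi$ is reduced and $\Gamma'$ is flat, $\Gamma'_\Phi=\Gamma_*\times_k\Phi$.

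\smallskip
\emph{Step 4: Descent.}
As $V$ is normal and $Z$ is flat over $V$, we have $H^0(\sO_{Z_{V'}})=H^0(\sO_Z)$, and hence $H^0(I_{V'})=I$. Apply Lemma \ref{lem:descent} after the flat base change to the strict henselization of $\sO_{V,v}$, whose residue field is $k$. It shows that $I$ generates $I_{V'}$ at all points over $v$. Therefore $I_T=I\sO_{Z_T}$ for every test trait $T$ centered at $v$.

By Steps 2 and 3 and Lemma \ref{lem:val}, all the sheaves $\sO_Z/I^n$ are flat over $V$ along $Z_v$. So, along $Z_v$, the algebra $\bigoplus I^n$ is flat over $V$ and commutes with base change. By \eqref{eq:powers},
\[
X^+:=\Bl_IZ
\]
is flat over $V$ along its fiber over $v$, and this fiber becomes the closed fiber of $(X_T)^+$ over $k_T$.

Shrinking $Z$ around $z$, we may assume that $X^+\to V$ is flat with Cohen--Macaulay fibers and that the fibers of $X^+\to Z$ have dimension at most one. The latter morphism is an isomorphism over $Z^\circ$ and $Z_\eta$. Hence $X^+\to V$ is a family of surfaces, and $X^+$ is normal and small over $Z$. The ample sheaf $\sO(1)$ represents $m(K_{X^+/V}+\Delta^+)$. So $X^+$ is the flip near $z$. By uniqueness, these local flips glue.

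\smallskip
\emph{Step 5: Local stability.}
Let $T$ be a test trait centered at an arbitrary point of $V$. Then $X^+\times_VT$ is normal and small over $Z_T$, and $\sO(1)$ represents $m(K+\Delta^+)$ on it. So $X^+\times_VT=(X_T)^+$. By Proposition \ref{prop:trait}(3), no component or double curve of a geometric fiber of $X^+$ lies over $\Sigma$. Condition (1) of Definition \ref{defn:ls} is therefore inherited from $X$. The same proposition gives condition (3), as well as (a) and (b), because these properties are unaffected by extensions of algebraically closed fields.
\end{proof}

\begin{prop}\label{prop:normal}
In Theorem \ref{thm:flip}, let $S\subset F$ be a union of irreducible components. Let $S^+\subset F^+$ be the union of the birational transforms of those which are not contracted. If $S$ is normal, then so is $S^+$.
\end{prop}

\begin{proof}
The assertion is clear outside $\Sigma$. No double curve of $F^+$ lies over $\Sigma$, so $S^+$ is regular in codimension one. Let $x\in S^+$ be a closed point over $\Sigma$. By (b), the conductor $\bar D\subset\bar F^+$ has no node above $x$. Replace $F^+$ by an affine neighborhood of $x$ over which $\bar D$ is smooth.

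Each double curve $C\subset S^+$ then has two preimages in $\bar D$, both isomorphic to $C^\nu$. One lies on the normalization $\bar S^+$ of $S^+$, and the other does not. Given a function $h$ on $\bar S^+$, copy its restriction from the first preimage to the second, and take zero on the remaining components of $\bar D$. Lift the resulting function to the components of $\bar F^+$ outside $\bar S^+$. Together with $h$, this gives a function on $\bar F^+$ which descends to $F^+$ in codimension one, hence everywhere. Thus $\sO_{F^+}\to\sO_{\bar S^+}$ is surjective, and $S^+$ is normal.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its application}

We keep the assumptions of Theorem \ref{thm:main}.

\begin{prop}\label{prop:term}
There is no infinite sequence of steps $X_i\xrightarrow{f_i}Z_i\leftarrow X_{i+1}$ of a $(K_{X/V}+\Delta)$-MMP over $U$.
\end{prop}

\begin{proof}
Put $\Sigma_i=\Sigma(f_i)$. We say that step $i$ \emph{meets} a subset of $V$ if the image of $\Sigma_i$ does.

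\smallskip
\emph{Step 1: Each $v\in V$ is met by finitely many steps.}
We freely discard finitely many steps. By (a), we may assume that no component of a geometric fiber over $v$ is contracted. Follow one normalized component $(S_i,B_i)$ through the sequence. The coefficients of all the $B_i$ lie in a fixed finite set $\Lambda$, consisting of $0$, $1$ and the sums of coefficients of $\Delta$ that are at most one.

By (b), the number of lc centers of $(S_i,B_i)$ does not increase, and it drops if one of them lies over $\Sigma_i$. So we may assume that this never happens. Let $C$ be a component of $\lfloor B_i\rfloor$. By (b), the different on $C^\nu$ does not increase, and it decreases whenever $C$ meets the preimage of $\Sigma_i$. Its coefficients are at most one and have the form $(n-1+\sum n_jb_j)/n$ with $n\ge1$, $n_j\ge0$ and $b_j\in\Lambda$ \cite[3.45]{Kol13}. This set satisfies the descending chain condition. We may therefore assume that all the maps $S_i\dashrightarrow S_{i+1}$ identify neighborhoods of the non-klt loci.

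Let $E\subset S_{i+1}$ be a curve contracted over $Z_i$. Then
\[
a(E,S_1,B_1)\le a(E,S_i,B_i)<a(E,S_{i+1},B_{i+1})\in-\Lambda,
\]
and the center of $E$ on $S_1$ is not contained in the non-klt locus. A klt pair has only finitely many divisors with negative discrepancy \cite[Proposition 2.36]{KM}. By the strict inequality, each of them occurs in this way at most $|\Lambda|$ times. So eventually $S_{i+1}$ is finite over the fiber of $Z_i$, and $S_i\to S_{i+1}$ is a birational morphism over $U_{\bar v}$. The curves contracted by these morphisms have a negative definite intersection matrix on a fixed resolution. Their number is thus bounded by its relative Picard number. Every step that meets $v$ contracts a curve on some component, so the claim follows.

\smallskip
\emph{Step 2: Some dense open subset of $\overline{\{v\}}$ is met by finitely many steps.}
By Step 1, we may assume that no step meets $v$. Spread out the minimal resolution of the normalization of $X_{\bar v}$. We obtain a dense open set $W\subset\overline{\{v\}}$, a finite surjection $W'\to W$ from an integral scheme, a smooth family $\mathcal S\to W'$, and a projective surjection $\mu\colon\mathcal S\to X_{W'}$ such that
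\[
K_{\mathcal S/W'}+\sum b_j\mathcal B_j\sim_\Q\mu^*(K_{X/V}+\Delta),\qquad 0\le b_j\le1.
\]
We may assume that the $\mathcal B_j$ are flat over $W'$ with distinct geometrically integral fibers, and that each is proper or affine over $W'$.

Suppose that step $i$ is the first to meet $W$, say at $w$. Then $X_i$ agrees with $X$ over $W$. Choose an affine open set $Z'\subset Z_i$ containing a point of $\Sigma_i$ over $w$, and let $\mathcal S'\subset\mathcal S$ be its preimage. By Lemma \ref{lem:rays}, $\mathcal S'_{\bar w}$ contains a proper curve $C$ which is negative for $\mu^*(K_{X/V}+\Delta)$ and is either a fiber of some $\mathcal B_j$ or a smooth rational curve with $C^2\ge-1$.

In the first case, $\mathcal B_j$ is proper and flat over $W'$. In the second case, the normal bundle of $C$ has no $H^1$, so the Hilbert scheme of $\mathcal S'$ is smooth over $W'$ at $[C]$. In both cases, $C$ deforms to a proper curve in the geometric generic fiber of $\mathcal S'$. This curve has negative degree, so $\mu$ does not contract it. Its image is contracted by $f_i$ because $Z'$ is affine. Hence step $i$ meets $v$, a contradiction.

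\smallskip
\emph{Step 3.}
If the sequence were infinite, there would be a minimal closed subset of $V$ met by infinitely many steps. It is irreducible, and removing the open subset given by Step 2 contradicts its minimality.
\end{proof}

\begin{prop}\label{prop:ab}
If $K_{X/V}+\Delta$ is nef over $U$, then it is semiample over $U$.
\end{prop}

\begin{proof}
We may assume that $V$ and $U$ are affine. By Lemma \ref{lem:spread}, $\pi\colon X\to U$ is pulled back from some $X_\lambda\to U_\lambda$ of finite type over $\Z$. Run an MMP for $X_\lambda$ over $U_\lambda$; it terminates by Proposition \ref{prop:term}. By induction on the steps and by nefness, the images of the sets $\Sigma_i$ in $U_\lambda$ are disjoint from the image of $U$, and the output is not a Mori fiber space. Removing these finitely many closed sets, we reduce to the case where $V$ is of finite type over $\Z$.

By Theorem \ref{thm:slc}, $K_{X/V}+\Delta$ is semiample on $X_v$ over $U_v$ for each $v$. By Theorem \ref{thm:Wit}, it remains to prove semiampleness over $U_\Q$. Let $L=m(K_{X/V}+\Delta)$ be any positive Cartier multiple. It suffices to show that $\pi_*\sO_X(L)$ commutes with base change on $V_\Q$, since then generating sections lift from the fibers.

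Let $T$ be a test trait of residue characteristic zero. Then $(X_T,\Delta_T)$ is a localization of an lc threefold over $k_T$. By Lemma \ref{lem:inv}, all its lc centers dominate $T$. A dlt pair has a good minimal model over a base if it has one over an open subset whose preimage meets all lc centers \cite[Theorem 1.1]{HX13}. Apply this to a dlt modification, using semiampleness on the generic fiber. It follows that the nef divisor $K_{X_T/T}+\Delta_T$ is semiample over $U_T$.

Thus $L_T-(K_{X_T/T}+\Delta_T)$ is relatively semiample. By the torsion-free theorem \cite[Theorem 1.12]{Fuj14}, each associated point of $R^i\pi_{T*}\sO(L_T)$ is the generic point of the image of a component of $X_T$ or of an lc center. These sheaves are therefore flat over $T$. By descending induction on $i$, Lemmas \ref{lem:cbc}(1) and \ref{lem:val} show that every $R^i\pi_*\sO_X(L)$ commutes with base change and is flat over $V_\Q$.
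\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $K_{X_i/V}+\Delta_i$ is not nef over $U$, then by Proposition \ref{prop:cone} there is a negative extremal ray, and every such ray can be contracted. If the contraction is not birational, it is a Mori fiber space. Otherwise Theorem \ref{thm:flip} gives the next locally stable family. This constructs the MMP and proves (2). Assertion (1) follows from Propositions \ref{prop:term} and \ref{prop:ab}. Assertion (3) follows from Theorem \ref{thm:flip}(a) and Proposition \ref{prop:normal}.
\end{proof}

\begin{cor}
For sufficiently divisible $m$, the $\sO_U$-algebra $\bigoplus_{n\ge0}\pi_*\sO_X(nm(K_{X/V}+\Delta))$ is finitely generated.
\end{cor}

\begin{proof}
By the negativity lemma, the steps of the MMP do not change this algebra. On the final model it either vanishes in positive degrees or is the section algebra of a semiample line bundle.
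\end{proof}

\begin{rmk}\label{rmk:nonnormal}
Flat flips need not exist over a nodal base, in any characteristic; compare \cite{MZ} in characteristic zero. Let $X'\to\A^1_t$ be the blow-up of $\{xy=z(z-t)\}$ along the ideal $(x,z)$, and let $D$ be the Cartier divisor defined by this ideal on $X'$. The exceptional curve $C$ satisfies $D\cdot C=-1$, and $(X',\frac12D)\to\A^1_t$ is locally stable.

Pull this family back to $V=\{st=0\}\subset\A^2$. Over the branch $s=0$, the contraction of $C$ is followed by the Atiyah flop, whose central fiber is smooth. Over the branch $t=0$, the family is constant and the step is a divisorial contraction, with central fiber $\{xy=z^2\}$. No family over $V$ restricts to both. This example uses a boundary, and we leave open whether normality is needed for strictly semi-stable families with $\Delta=0$.
\end{rmk}

\section{Proof of Theorem \ref{thm:example}}

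Let $R=\Z_p[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity, and let $\varpi=\zeta-1$. On $Y=(\P^1_R)^p\times\Gm$, consider the automorphism of order $p$ given on coordinates by
\[
\sigma(y_i)=\zeta y_i+1\quad(1\le i\le p),\qquad\sigma(w)=\zeta w.
\]
It acts freely outside the curve $C=\{(\infty,\dots,\infty)\}\times\mathbb G_{m,\F_p}$. The quotient $W=Y/\sigma$ is normal and $\Q$-factorial. It is smooth over $R$ outside the image of $C$, and its closed fiber $W_0$ is integral.

\begin{lem}
The fiber $W_0$ is not normal, and $W$ is not Cohen--Macaulay.
\end{lem}

\begin{proof}
The function $w$ is invariant on $Y_0$, so it is an integral rational function on $W_0$. If it were regular, then near the generic point of $C$ it would lift to an invariant function $h$ on $Y$. The restriction of $h$ to the $\sigma$-stable subscheme $\{(\infty,\dots,\infty)\}\times\mathbb G_{m,R}$ is a rational function of $w^p$. Reducing modulo $\varpi$ gives $w\in\F_p(w^p)$, which is absurd. So $W_0$ is not normal. As it is regular in codimension one, it is not $S_2$.
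\end{proof}

Let $Y_1\to Y$ be the blow-up of $C$. Its closed fiber is $D+E$, where $E$ is the exceptional divisor, and $\sigma$ fixes $E$ pointwise. Put $X_1=Y_1/\sigma$, and let $\bar E$ be the image of $E$. The functions $z_i=1+\varpi y_i$, $y_j-y_i$ and $w$ are all multiplied by $\zeta$ under $\sigma$.

\begin{lem}\label{lem:toric}
We have $K_{X_1}=K_W|_{X_1}+\bar E$, where $K_W|_{X_1}$ denotes the pullback. The scheme $X_1$ is strictly semi-stable outside finitely many disjoint curves. Along each of them, it is isomorphic to an open subset of
\[
\Gm\times\bigl(\{se=\varpi\}\subset\A_R^{a+b}\bigr)/\mu_p,\qquad a,b\ge1,\quad a+b=p+1.
\]
Here $\mu_p$ acts with weight $1$ on $a$ coordinates, including $s$, and with weight $-1$ on $b$ coordinates, including $e$.
\end{lem}

\begin{proof}
Outside $E$ the action is free and $Y_1$ is smooth over $R$. Near $E\setminus D$, the functions $(z_1/w,\dots,z_p/w,w)$ define an open immersion into $(\P^1)^p\times\Gm$, and $\sigma$ acts only on the last coordinate. The quotient map is given by $w\mapsto w^p$. So $X_1$ is smooth there, and the ramification divisor is $(p-1)E$. As $E$ has discrepancy $p$ over $Y$ and $Y\to W$ is \'etale in codimension one, the formula for $K_{X_1}$ follows.

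Near $D\cap E$, by symmetry we may work in the chart where $s=1/y_1$ defines $E$. Put
\[
e=\varpi y_1,\qquad\gamma_j=\frac{s(y_j-y_1)}{z_1}=\frac{y_j/y_1-1}{1+e}\quad(2\le j\le p),\qquad w'=\frac w{z_1}.
\]
Near $s=e=0$, these functions define an open immersion into
\[
P=\{se=\varpi\}\times(\P^1)^{p-1}\times\Gm.
\]
Let $\Gm$ act on $P$ with weights $1,-1,1,0$ on $s,e,\gamma_j,w'$. Then $\Gm/\mu_p\simeq\Gm$ acts on $P/\mu_p$. The norm of $s$ is
\[
N(s)=\theta s^p,\qquad\theta=\prod_{j=0}^{p-1}\bigl(\zeta^j+(1+\zeta+\dots+\zeta^{j-1})s\bigr)^{-1},
\]
and $\theta=1$ on $E$. Let $\phi$ be the quotient map to $P/\mu_p$ followed by the action of $\theta$. It pulls back the generators $s^p,\gamma_j/s,w'$ of the function field to $N(s),\gamma_j/s,w'$. These are $\sigma$-invariant and generate a subfield of index $p$. Hence $\phi$ induces a birational morphism from an open subset of $X_1$ to the normal scheme $P/\mu_p$. This morphism is quasi-finite along $\bar E$ because $\theta|_E=1$. By Zariski's main theorem, it is an open immersion there.

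Where some $\gamma_j$ is a unit, $P/\mu_p$ is smooth over the scheme $(s/\gamma_j)(e\gamma_j)=\varpi$. Where $s$ or $e$ is a unit, it is smooth over $R$. The remaining curves are given by $s=e=0$ and $\gamma_j\in\{0,\infty\}$ for all $j$, and they have the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We resolve the singularities in Lemma \ref{lem:toric} by toric subdivisions; see \cite{Kat} for these in mixed characteristic. The cone is $\R_{\ge0}^{a+b}$, and the lattice is generated by $\Z^{a+b}$ and the vectors
\[
v_i=\tfrac1p(\underbrace{i,\dots,i}_{a},\underbrace{p-i,\dots,p-i}_{b}),\qquad1\le i\le p-1.
\]
Perform the star subdivisions at $v_1,\dots,v_{p-1}$ in this order. Each maximal cone is obtained as follows. Omit one basis vector $u_+$ from the first block and one basis vector $u_-$ from the second, and add to the remaining basis vectors two consecutive members of the sequence $u_-,v_1,\dots,v_{p-1},u_+$. The remaining basis vectors span a saturated sublattice, and modulo this sublattice the sequence gives the minimal resolution of an $A_{p-1}$-singularity. So all the cones are regular.

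The function $\varpi=se$ has order one along each $v_i$, and order zero or one along each basis vector. Since the $v_i$ are interior, the subdivisions change nothing outside the singular curves. They therefore glue to a projective birational morphism $X\to X_1$ with $X$ strictly semi-stable.

The divisor given by $v_i$ has discrepancy $(ai+b(p-i))/p-1$ over $X_1$, which is positive because $a+b\ge3$. By Lemma \ref{lem:toric}, $K_X$ is the pullback of $K_W$ plus an effective divisor $\Theta$ whose support consists of all the exceptional divisors. Thus $W$ is a minimal model of $X$ over $W$. On any minimal model $X'$, the pushforward of $\Theta$ is effective, exceptional and nef over $W$, so it is zero by the negativity lemma. Then $X'\to W$ is small, and it is an isomorphism because $W$ is $\Q$-factorial.
\end{proof}

\end{document}
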